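\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Minima}{minima}

\begin{document}

\title[Mueller--Ho lattices without the lattice ansatz]{Mueller--Ho Lattices Are Ground States among All States at Weak and at Nearly Symmetric Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

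\begin{abstract}
For bounded functions $u_1,u_2$ in the lowest Landau level with total mean density $2$, consider the mean of $\frac12|u_1|^4+\frac12|u_2|^4+\alpha|u_1|^2|u_2|^2$. Mueller and Ho predicted, and Luo and Wei determined, its minimizers among pairs of translated vortex lattices. We remove this ansatz at both ends of the phase diagram. There is $\alpha_0>0$ such that, among all states, periodic or not, the ground state is
\[
\begin{cases}
\text{the interlaced triangular lattice }(e^{i\pi/3};1/3,1/3),&\text{if }\alpha\in(0,\alpha_0],\\
\text{the centered rectangular lattice }(iy_\alpha;1/2,1/2),&\text{if }\alpha\in[1-\alpha_0,1).
\end{cases}
\]
More generally, every small phase-invariant quartic perturbation of the $U(2)$-symmetric energy has a periodic ground state with two flux quanta per cell. We also solve the $N$-component problem for all $\alpha\in(0,1]$ when $N=m^2+mn+n^2$, and for all $N$ when $\alpha=1$.
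\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the main results}

For $\Im\tau>0$ put $\Lambda_\tau=(\Im\tau)^{-1/2}(\Z\oplus\tau\Z)$ and
\[
\theta(s;\tau)=\sum_{G\in\Lambda_\tau}e^{-\pi s|G|^2},\qquad
J(\tau;a,b)=\sum_{m,n\in\Z}e^{-\pi|m\tau-n|^2/\Im\tau}\cos2\pi(ma+nb).
\]
Montgomery \cite{Mon} showed that $\theta(s;\cdot)$ is smallest at the triangular lattice. We write $\beta_s=\theta(s;e^{i\pi/3})$. In their study of rotating two-component condensates, Mueller and Ho \cite{MH} were led to
\[
E_\alpha(\tau;a,b)=\theta(1;\tau)+\alpha J(\tau;a,b).
\]
Their conjecture on its minimizers is now a theorem.

\begin{thmA}[Luo and Wei \cite{LW1,LW2}]
There are thresholds $0<\alpha_a<\alpha_b<\alpha_c<1$ such that, up to the modular symmetries, the unique minimizer of $E_\alpha$ is $(e^{i\pi/3};1/3,1/3)$ for $0<\alpha<\alpha_a$, centered rhombic for $\alpha_a<\alpha<\alpha_b$, centered square for $\alpha_b\le\alpha\le\alpha_c$, and $(iy_\alpha;1/2,1/2)$ for $\alpha_c<\alpha\le1$. Here $1<y_\alpha\le\sqrt3=y_1$.
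\end{thmA}

The function $E_\alpha$ is the restriction of an infinite-dimensional energy to four parameters. Identify the plane with $\C$ and put $k\wedge x=\Im(\bar kx)$. A \emph{state} with $N$ components is a bounded function $u(x)=f(x)e^{-\pi|x|^2/2}$ with $f:\C\to\C^N$ entire. The zeros of $u_i$ are the vortices of the $i$th component. The energy density is
\[
U_\alpha(u)=\frac1N\Big(\sum_i|u_i|^4+\alpha\sum_{i\ne j}|u_i|^2|u_j|^2\Big).
\]
We denote by $\av{\cdot}_L$ the average over $[-L/2,L/2]^2$, and by $\av{\cdot}$ the mean of a periodic function.

The magnetic translations $T_ku(x)=e^{i\pi k\wedge x}u(x-k)$ act on states. A state is \emph{periodic} if $\zeta_GT_Gu=u$ for all $G$ in a lattice of integer covolume $n$, with unimodular scalars $\zeta_G$. We call $n$ the \emph{flux}. The scalar solutions of these equations form an $n$-dimensional \emph{theta space}, with inner product $\av{\bar vw}$.

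Mueller and Ho take $u_1$ of flux one on $\Lambda_\tau$, with $\av{|u_1|^2}=1$, and $u_2=T_hu_1$. If $G\wedge h=ma+nb$ for $G=(m\tau-n)/\sqrt{\Im\tau}$, then $\av{U_\alpha(u)}=E_\alpha(\tau;a,b)$. Let $\cC(\tau;a,b)$ consist of the images of this pair under rotations, magnetic translations and a constant phase in each component.

Theorem A thus assumes that the vortices crystallize, with one vortex of each component per cell. The physical problem is whether they do. For one component this is Abrikosov's problem; see Aftalion, Blanc and Nier \cite{ABN}, Nier \cite{Nier}, and Germain, Schwinte and Thomann \cite{GST}. It was solved only recently, by means of the following computer-assisted theorem, which also gives the planar universal optimality conjectured by Cohn and Kumar \cite{CK}. Put $\ell^2=2/\sqrt3$.

\begin{thmB}[OpenAI \cite{OA}; Faulhuber and Petersen \cite{FP}]
For each $t\ge1$ there is a real radial Schwartz function $f_t$ such that $f_t$ and $\widehat f_t$ are entire functions of $|x|^2$ and
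\[
f_t(x)\le e^{-\pi t|x|^2},\qquad \widehat f_t(x)\ge0,
\]
with equality in both at the nonzero points of $\Lambda_{e^{i\pi/3}}$. Moreover $\widehat f_t(0)>0$, and for some $c_t>0$,
\[
e^{-\pi t|x|^2}-f_t(x)\ge c_t(\ell^2-|x|^2)^2\qquad(|x|\le\ell).
\]
\end{thmB}

Here $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The analyticity and the last two inequalities are recorded in the proof of \cite[Lemma 4.2]{FP}. From such minorants, Di Fratta and Slastikov \cite{DS} and Cheng \cite{Ch} deduced that the one-component minimum is $\beta_1$. Cheng also classified the periodic minimizers and proved stability on each fixed compatible torus. For two components, the elastic constants of the Mueller--Ho lattices were computed numerically by Ke\c{c}eli and Oktel \cite{KO}.

A localized defect does not change a mean energy, so uniqueness among all states has to be understood as follows.

\begin{definition}
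Let $\cC$ be a set of periodic states on which $\av{U(u)}$ has a common value $U_*$, and put $\Delta_u(x)=\inf_{\phi\in\cC}\|u-\phi\|_{L^2(B(x,1))}$. We write $\Minima\av U=\cC$ if every state $u$ satisfies
\[
\liminf_{L\to\infty}\av{U(u)}_L\ge U_*,
\]
and $\av{U(u)}_L\to U_*$ implies $\av{\Delta_u^2}_L\to0$. The subscript $\av{|u|^2}=N$ restricts this to states with $\av{|u|^2}_L\to N$.
\end{definition}

In particular, by analyticity, the periodic minimizers of arbitrary flux are then exactly the elements of $\cC$.

\begin{theorem}[The Mueller--Ho phases among all states]\label{thm:main}
Let $N=2$. There is $\alpha_0>0$ such that
\[
\Minima_{\av{|u|^2}=2}\av{U_\alpha}=
\begin{cases}
\cC(e^{i\pi/3};1/3,1/3),&\text{if }\alpha\in(0,\alpha_0],\\
\cC(iy_\alpha;1/2,1/2),&\text{if }\alpha\in[1-\alpha_0,1),\\
U(2)\cdot\cC(i\sqrt3;1/2,1/2),&\text{if }\alpha=1.
\end{cases}
\]
\end{theorem}

Nearly equal couplings are the regime that Mueller and Ho emphasized for hyperfine states of rubidium and sodium. In this regime the shape of the ground state changes with $\alpha$, and the theorem identifies it exactly. Crystallization there does not depend on the form of the perturbation.

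Let $M_N$ be the set of states $\phi$ such that the components of $\sqrt N\phi$ form an orthonormal basis of a theta space of flux $N$ on a triangular lattice. Such states occur as skyrmion crystals in the work of Kovrizhin, Dou\c{c}ot and Moessner \cite{KDM}.

\begin{theorem}[Crystallization near the symmetric point]\label{thm:general}
There is $\varepsilon_0>0$ with the following property. Let $V$ be a real polynomial of degree at most four on $\C^2$, with $V(e^{it}u)=V(u)$ and coefficients bounded by $\varepsilon\le\varepsilon_0$. Put $U_V(u)=|u|^4-2\beta_2|u|^2+V(u)$. Then $\Minima\av{U_V}=\cC_V$, where $\cC_V$ is a nonempty set of periodic states of flux two, locally within $O(\varepsilon)$ of $M_2$.
\end{theorem}

This allows unequal self-interactions, unequal chemical potentials and a Rabi coupling. It also shows that the components do not separate when $\alpha$ is slightly larger than one.

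For certain numbers of components the whole range of couplings can be treated.

\begin{theorem}[$N$ components]\label{thm:N}
For every $N$, $\Minima_{\av{|u|^2}=N}\av{U_1}=\sqrt NM_N$. If $N=m^2+mn+n^2$ with $m,n\in\Z$, and $0<\alpha<1$, then
\[
\Minima_{\av{|u|^2}=N}\av{U_\alpha}=\sqrt NM_N\cap(M_1)^N .
\]
This set contains $N$ interlaced translates of one triangular vortex lattice. In both cases the minimum is $(1-\alpha)\beta_1+\alpha N\beta_N$.
\end{theorem}

Thus three components have no structural transition, in agreement with the triangular patterns found numerically by Cipriani and Nitta \cite{CN}.

The constants $\alpha_0$ and $\varepsilon_0$ come from compactness and are not explicit. We do not treat the intermediate couplings for two components, which include the three transitions of Theorem A.

\subsection{Outline of the proof and organization}

A vector-valued form of the argument in \cite{DS,Ch} writes the $U(N)$-symmetric energy as a constant plus a sum of squares. This already gives the minimum value in Theorem~\ref{thm:N}. Theorems~\ref{thm:main} and~\ref{thm:general} need two further steps.

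First, we prove that the sum of squares controls the local distance $d(x)$ from $u$ to $M_N$:
\[
\av{|u|^4-2\beta_N|u|^2}+\beta_N\ge c\av{d^2},
\]
with $c$ independent of the period cell. The main point is a Liouville theorem, which excludes defects of zero energy.

Second, a perturbation of size $\varepsilon$ creates terms of size $\varepsilon d$, which this estimate cannot absorb. We expand around locally fitted crystals of the perturbed problem and show that the linear terms are divergences, up to errors that can be absorbed. Fitting local lattices and discarding null Lagrangians is familiar from particle models; see Friesecke and Theil \cite{FT} and Theil \cite{Th}. Here the unperturbed minimizers are also degenerate. At $\alpha=0$ the two lattices can slide and twist freely. At $\alpha=1$ they can be mixed by $U(2)$, and slowly rotating spin textures must be excluded. The latter is possible because all theta functions of flux two have the same parity.

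Section~\ref{sec:pre} contains the common estimates, and Section~\ref{sec:sym} treats the symmetric energy. Sections~\ref{sec:tri} and~\ref{sec:rect} treat the triangular and rectangular phases. Appendix~\ref{app} reduces general states to uniformly bounded periodic ones.

\section{Preliminaries: magnetic translations and reduction}\label{sec:pre}

In this section, we derive the sum of squares and set up the comparison with locally fitted crystals.

Put $e_k(x)=e^{2\pi ik\wedge x}$, $g(k)=e^{-\pi|k|^2}$, $(v,w)=\int v^\dagger w$ and $B_r=B(0,r)$. The \emph{spectrum} of a function refers to its expansion in the $e_k$. A \emph{field} is defined like a state, but may grow polynomially. The projection $\Pi$ onto the lowest Landau level has kernel $e^{\pi x\bar y-\pi(|x|^2+|y|^2)/2}$, of modulus $e^{-\pi|x-y|^2/2}$. On fields,
\[
T_kT_l=e^{i\pi k\wedge l}T_{k+l},\qquad \Pi(e_kv)=g(k)^{1/2}T_kv .
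\]

The Bargmann transform identifies fields with tempered distributions, rapidly decreasing fields with Schwartz functions, and $T_k=e^{2\pi ik\wedge R}$ with the Schr\"odinger representation \cite{Bar,Fo}. Each generator $R_1,R_2$ raises the order of growth by one. We use the following standard facts about $T(b)=\int b(k)T_k\,dk$.

If $b$ is Schwartz, $T(b)$ maps fields continuously to rapidly decreasing fields. Hence $(T_kv,w)$ is a tempered distribution in $k$, and
\begin{equation}\label{eq:form}
v^\dagger w=\int g(k)^{1/2}(T_kv,w)\,e_k\,dk .
\end{equation}
If $b$ is a compactly supported distribution, then $T(b)v=\Pi(hv)$ with $h=\int bg^{-1/2}e_k\,dk$. Also $T(b)^*=T(b^*)$, where $b^*(k)=\overline{b(-k)}$, and $T(b)T(b')=T(b\natural b')$. The twisted convolution $b\natural b'$ is supported in $\supp b+\supp b'$.

For a state $u$ define
\[
A_u(k)=\big((T_ku_j,u_i)\big)_{ij},\quad \sigma_u=\tr A_u,\quad
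\mathring A_u=A_u-\delta_0I/N,\quad \mathring\sigma_u=\sigma_u-\delta_0 .
\]
Then $\sigma_u^*=\sigma_u$ and
\begin{equation}\label{eq:pair}
(u,T(b)u)=\int b\,\overline{\sigma_u}\qquad(b\in C_c^\infty).
\end{equation}
Suppose that $u$ has period lattice $\Lambda$ and flux $n$. These distributions are then sums of point masses on $\Lambda^\circ=\Lambda/n=\{k:k\wedge\Lambda\subset\Z\}$, and we use the same letters for the masses. The $T_k$, $k\in\Lambda^\circ/\Lambda$, form an orthonormal basis of the operators on the theta space, for the normalized trace. Consequently
\begin{equation}\label{eq:gamma}
\gamma:=\sum_i|u_i\rangle\langle u_i|=\frac1n\sum_{k\in\Lambda^\circ/\Lambda}\sigma_u(k)T_k .
\end{equation}

For $N=1$, the next lemma is the argument of \cite{DS,Ch}. Matrix norms are Hilbert--Schmidt norms.

\begin{lemma}[Sum of squares]\label{lem:sos}
Every periodic state with $N$ components satisfies
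\begin{equation}\label{eq:allt}
\sum_ke^{-\pi t|k|^2/N}|\sigma_u(k)|^2\ge\beta_t\,\sigma_u(0)^2\qquad(t\ge1).
\end{equation}
With $f=f_N(\cdot/\sqrt N)$ and $Q=g-f$,
\begin{equation}\label{eq:sos}
\av{|u|^4-2\beta_N|u|^2}+\beta_N=\sum_kQ(k)|\mathring\sigma_u(k)|^2+\sum_k\widehat f(k)|\mathring A_u(k)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, for $l\in\Lambda^\circ$,
\[
|A_u(l)|^2=\tr(\gamma T_l\gamma T_l^*)=\frac1n\sum_{k\in\Lambda^\circ/\Lambda}|\sigma_u(k)|^2e^{2\pi il\wedge k}.
\]
Poisson summation gives $\sum f|\sigma_u|^2=\sum\widehat f|A_u|^2$ for every radial Schwartz function $f$. Take $f=f_t(\cdot/\sqrt N)$ and $Q=e^{-\pi t|k|^2/N}-f$. The left side of \eqref{eq:allt} equals $\sum Q|\sigma_u|^2+\sum\widehat f|A_u|^2$, and every term is nonnegative. Poisson summation on the triangular lattice of covolume $N$ gives $Q(0)+\widehat f(0)/N=\beta_t$. Since $|A_u(0)|^2\ge\sigma_u(0)^2/N$, we obtain \eqref{eq:allt}. For $t=N$ the left side is $\av{|u|^4}$ by \eqref{eq:form}. Completing the two squares at $k=0$ gives \eqref{eq:sos}.
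\end{proof}

Let $r=\sqrt N\ell$. The functions $Q$ and $\widehat f$ are nonnegative, analytic in $|k|^2$ and positive at zero. Hence $Q=q^2$ and $\widehat f=\tilde q^{\,2}$, with $q,\tilde q$ real, smooth and radial. By Theorem B, there is $r_1>r$ such that in $B_{r_1}$ the function $q$ vanishes only on $|k|=r$, and there to first order. Choose smooth radial $\xi_0,\xi_1$ with $\xi_0^2+\xi_1^2=1$, where $\xi_0>0$ in $B_{r_1}$ and $\xi_0=0$ outside. Put
\[
F_u=\int\xi_0q\,\mathring\sigma_u\,e_k\,dk .
\]
This is the convolution of $|u|^2-1$ with a real Schwartz function. It vanishes for $u\in M_N$, and
\begin{equation}\label{eq:gap}
F_u=0\iff(|k|^2-r^2)\,\mathring\sigma_u=0\ \text{ in }B_{r_1}.
\end{equation}
The right side of \eqref{eq:sos} is at least $\av{F_u^2}$.

We call a set of states \emph{invariant} if it is preserved by magnetic translations and by a common phase. The following reduction is proved in Appendix~\ref{app}.

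\begin{lemma}[Reduction to bounded periodic states]\label{lem:red}
Let $U$ be a phase-invariant real polynomial of degree at most four on $\C^N$, with coefficients bounded by $C_0$ and $\Re v^\dagger\partial_{\bar v}U\ge C_0^{-1}|v|^4-C_0$. There is $K=K(N,C_0)$ with the following property. Let $\cC$ be an invariant set of periodic states of mean energy $U_*$. Suppose that all periodic $v$ with $|v|\le K$ satisfy $\av{U(v)}\ge U_*$, and that $\av{\Delta_v^2}\to0$ along every sequence of such states with $\av{U(v)}\to U_*$. Then $\Minima\av U=\cC$.
\end{lemma}

We next describe the crystals to be fitted. Let $\widehat M_N$ consist of the states whose components form a basis of a theta space of flux $N$, on a lattice of any shape. It is one orbit of the Lie group generated by $GL_N(\C)$, the magnetic translations and the metaplectic operators. Thus it is a manifold, and its tangent vectors at $\phi$ are
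\begin{equation}\label{eq:tangent}
c\phi+ip(R)\phi,\qquad c\in\C^{N\times N},\quad p\text{ a real polynomial},\ \deg p\le2,
\end{equation}
with $p(R)$ symmetrically ordered. The compact submanifold $M_N$ has dimension $N^2+3$. Its tangent vectors have $c$ skew-Hermitian and $p\in\operatorname{span}(1,x_1,x_2,|x|^2)$.

Put $\Gamma_\phi=\av{\phi\phi^\dagger}$. Let $\cO\subset\widehat M_N$ be the set where the lattice is close to a triangular one and $\Gamma_\phi$ is close to $I/N$. It is an invariant, relatively compact neighborhood of $M_N$. On $\cO$, the derivatives of order $j$ of $\phi(x)$ along $\widehat M_N$ are $O((1+|x|)^{2j})$. By analyticity, restriction to $B_1$ is an injective immersion of $\widehat M_N$ into $L^2(B_1)$. It is therefore bi-Lipschitz on $\overline\cO$.

An invariant submanifold $M\subset\cO$ is \emph{$\varepsilon$-close} if it is the image of $M_N$ under a map within $\varepsilon$ of the inclusion in $C^2$. All constants below are uniform over such $M$ for small $\varepsilon$. Let $\phi,\phi'\in M$ and $s=\|\phi-\phi'\|_{L^2(B(x,1))}$. Translating $x$ to zero, we find $v\in T_\phi M$ with
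\begin{equation}\label{eq:two}
|\phi'-\phi|(z)\le Cs(1+|z-x|)^2,\qquad|\phi'-\phi-v|(z)\le Cs^2(1+|z-x|)^4 .
\end{equation}
Given a state $u$, define
\[
d(x)=\min_{\phi\in M}\|u-\phi\|_{L^2(B(x,2))},\qquad D^2=d^2+\omega*d^2,
\]
where $\omega$ is the multiple of $(1+|y|)^{-20}$ with $\int\omega(y)(1+|y|)^{16}dy=\frac12$. Let $\phi_x$ be a measurable choice of minimizer. If $u$ is periodic, we choose $\phi_{x+G}=\zeta_GT_G\phi_x$ for its periods $G$, and then $\av{D^2}\le2\av{d^2}$.

\begin{lemma}[Growth of the error]\label{lem:chain}
For all $x,z$, we have $|u-\phi_x|(z)\le C(1+|z-x|)^{13}D(x)$.
\end{lemma}

\begin{proof}
If $|x-x'|\le1$, then
\begin{equation}\label{eq:neighbor}
\|\phi_x-\phi_{x'}\|_{L^2(B(x,1))}\le d(x)+d(x').
\end{equation}
The mean value inequality gives $|u-\phi_{x'}|\le Cd(x')$ on $B(x',1)$. Put $\lambda=1+|z-x|$. Choose $x=x_0,\dots,x_n$ near the segment $[x,z]$, with $n\le C\lambda$, steps at most one and $|x_n-z|\le1$. Each $x_j$, $j\ge1$, may be chosen freely in a disc of radius $1/4$, so we can arrange $d(x_j)\le C\lambda^{10}D(x)$. Now add the estimates \eqref{eq:two} along the chain.
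\end{proof}

Fix a radial Schwartz function $\chi_1\ge0$ of integral one with spectrum in $B_1$. It is analytic, hence positive almost everywhere. Put $\chi(y)=\eta^2\chi_1(\eta y)$, where $4\eta$ is less than the minimal length of $\Lambda^\circ$ for every lattice $\Lambda$ occurring in $\cO$. Convolution with $\chi$ replaces a $\Lambda$-periodic function by its mean.

For $\phi\in\cO$, a matrix-valued Schwartz function $m$ and a field $v$, set
\[
[m,v]_\phi=\Re\int\tr\big(m^\dagger v\phi^\dagger\Gamma_\phi^{-1}\big),\qquad\|m\|=\int(1+|y|)^{20}|m(y)|\,dy .
\]
By \eqref{eq:form}, $(T_k\phi)\phi^\dagger\Gamma_\phi^{-1}$ equals $g(k)^{1/2}e_kI$ plus terms with frequencies in $k+(\Lambda^\circ\setminus\{0\})$. Differentiate at $k=0$. If $m$ has spectrum in $B_{2\eta}$, we obtain
\begin{equation}\label{eq:moments}
[m,c\phi+ip(R)\phi]_\phi=\Re\tr\Big(c\int m^\dagger\Big)+\int\Big(p+\frac{\Delta p}{8\pi}\Big)\Im\tr m .
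\end{equation}
Every averaged first variation is a pairing of this kind.

\begin{lemma}[Averaged first variations]\label{lem:m}
Let $\phi\in\cO$, with $\zeta_GT_G\phi=\phi$ for $G\in\Lambda$. Let $y\mapsto K_y$ be a continuous family of rapidly decreasing fields with $K_{y+G}=\zeta_GT_GK_y$. Then, for all $x$ and all fields $v$,
\[
\int\chi(y-x)\Re(K_y,v)\,dy=[m(\cdot-x),v]_\phi,
\]
where
\[
m=\int\widehat\chi\,g^{-1/2}\kappa\,e_k\,dk,\qquad\kappa(k)_{ij}=\int\chi(y)e_k(y)(T_k\phi_j,K_{y,i})\,dy .
\]
The function $m$ is unchanged if $\phi$ and $K$ undergo a common magnetic translation or change of phase. It rotates with them.
\end{lemma}

\begin{proof}
The commutation relations show that $e_k(y)(T_k\phi_j,K_{y,i})$ is $\Lambda$-periodic in $y$. Its mean is $\kappa(k)_{ij}$. A common translation only shifts this periodic function, and a common rotation rotates $k$ and $y$. This proves the last assertions.

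For $k$ in the Voronoi cell of $\Lambda^\circ$, the $i$th components of
\[
\int\chi(y-x)K_y\,dy\qquad\text{and}\qquad\Pi\big(m(\cdot-x)\Gamma_\phi^{-1}\phi\big)
\]
have the same pairing with $T_k\phi_j$, namely $\widehat\chi(k)\kappa(k)_{ij}\overline{e_k(x)}$. Translations in $\Lambda^\circ$ preserve the span of the $\phi_j$, so the pairings agree for all $k$. By \eqref{eq:form}, the two fields are equal.
\end{proof}

If $m$ has spectrum in $B_\eta$ and $\int m=0$, define $n=\mathcal Im$ by
\[
\widehat n(\xi)=\frac{\varkappa(\xi)}{2\pi i}\int_0^1\nabla\widehat m(t\xi)\,dt,
\]
where $\varkappa\in C_c^\infty(B_{2\eta})$ is real, radial and equal to one on $B_\eta$. Then $\dv n=m$ and $|n|+|\nabla n|\le C\|m\|(1+|y|)^{-19}$. The operator $\mathcal I$ is real and commutes with rotations. If the moments of $m$ vanish up to order $j$, those of $n$ vanish up to order $j-1$.

\begin{lemma}[Cancellation of the linear term]\label{lem:cancel}
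Let $u$ be periodic. Let $m_x$ and $b(x)\ge0$ depend measurably and periodically on $x$, where $m_x$ has spectrum in $B_\eta$ and integral zero. Suppose that
\[
\|m_x\|\le\nu,\qquad\|m_x-m_{x'}\|\le\nu(b(x)+b(x'))\quad(|x-x'|\le1),
\]
and that $[(\mathcal Im_x)(\cdot-z),v]_{\phi_x}=0$ for all $z$ and all $v\in T_{\phi_x}M$. Then
\[
\big|\av{[m_x(\cdot-x),u-\phi_x]_{\phi_x}}\big|\le C\nu\big(\av{d^2}+\av{b^2}^{1/2}\av{d^2}^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Consider the vector $Y(x,z)=[(\mathcal Im_x)(\cdot-z),u-\phi_x]_{\phi_x}$. Its divergence in $z$ is $Y'(x,z)=-[m_x(\cdot-z),u-\phi_x]_{\phi_x}$. For $|x-z|\le1$ we claim
\begin{multline*}
|Y(x,z)-Y(z,z)|+|Y'(x,z)-Y'(z,z)|\\
\le C\nu\big[(b(x)+b(z))D(x)+D(x)^2+d(z)^2\big].
\end{multline*}
First replace $m_x$ and $\phi_x^\dagger\Gamma_{\phi_x}^{-1}$ by their values at $z$. The cost is bounded by \eqref{eq:two}, \eqref{eq:neighbor} and Lemma~\ref{lem:chain}. It remains to replace $u-\phi_x$ by $u-\phi_z$. By \eqref{eq:two}, their difference is a vector in $T_{\phi_z}M$, which contributes zero, plus a quadratic error. This proves the claim.

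Take $\chi_0\in C_c^\infty(B_1)$ of integral one. The vector field $\int\chi_0(z-x)Y(x,z)\,dx$ is periodic, so its divergence has mean zero. Since $\int\nabla\chi_0=0$, this divergence equals
\begin{multline*}
Y'(z,z)+\int\nabla\chi_0(z-x)\cdot(Y(x,z)-Y(z,z))\,dx\\
+\int\chi_0(z-x)(Y'(x,z)-Y'(z,z))\,dx .
\end{multline*}
Averaging in $z$ proves the lemma.
\end{proof}

\section{Comparison with the symmetric crystals $M_N$}\label{sec:sym}

In this section, we prove a stability estimate that is uniform in the period cell, and deduce Theorem~\ref{thm:N}. Put
\[
\Phi(x)=\int\chi(y-x)|F_u(y)-F_{\phi_x}(y)|^2\,dy .
\]

\begin{theorem}\label{thm:coercive}
Given $N$ and $K$, there are $\varepsilon_1,c>0$ such that $\av\Phi\ge c\av{d^2}$ for every $\varepsilon_1$-close $M$ and every periodic $u$ with $|u|\le K$. In particular, for $M=M_N$,
\begin{equation}\label{eq:coercive}
\av{|u|^4-2\beta_N|u|^2}+\beta_N\ge c\av{d^2}.
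\end{equation}
\end{theorem}

We begin with the linearization of \eqref{eq:gap}.

\begin{lemma}[Linear rigidity]\label{lem:linear}
Let $\phi\in M_N$, and let $v$ be a field with $\frac d{dt}F_{\phi+tv}|_{t=0}=0$. Then $v\in T_\phi M_N$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of $\phi$, and put $b(k)=(T_k\phi,v)$. The translations in $\Lambda^\circ$ act on $\phi$ by matrices spanning $\C^{N\times N}$. Hence $b$ determines every $(T_k\phi_j,v_i)$, and so determines $v$ by \eqref{eq:form}.

The hypothesis says that $(|k|^2-r^2)(b+b^*)=0$ in $B_{r_1}$. In particular, $b^*=-b$ in $B_r$. For $G\in\Lambda$,
\[
b(k+G)=\zeta_Ge^{i\pi k\wedge G}b(k),\qquad b^*(k+G)=\zeta_Ge^{-i\pi k\wedge G}b^*(k).
\]
It follows that
\begin{equation}\label{eq:lin}
(|k+G|^2-r^2)\sin(\pi k\wedge G)\,b(k)=0\quad\text{in }B_r\cap B(-G,r_1).
\end{equation}

Let $0<|k_0|<r$. Two adjacent minimal vectors $G$ make an angle at most $\pi/3$ with $-k_0$, and both satisfy $|k_0+G|<r$. They form a basis of $\Lambda$. By \eqref{eq:lin}, $b$ vanishes near $k_0$ unless $k_0\in\Lambda^\circ$, and in that case it is a point mass there.

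Near zero, combine \eqref{eq:lin} for $G$ and $-G$. This gives $(k\cdot G)(k\wedge G)b=0$ for every minimal $G$. Thus $k_1k_2b=(k_1^2-k_2^2)b=0$, and $b$ is locally a combination of $\delta_0,\partial_1\delta_0,\partial_2\delta_0,\Delta\delta_0$.

The translates of $B_r$ by $\Lambda$ cover the plane. So $b$ lies in a complex space of dimension at most $4+(N^2-1)$. Because $b^*=-b$ in $B_r$, the fields $v$ and $iv$ cannot both be nonzero solutions. The real dimension of the solution space is therefore at most $N^2+3$. It contains $T_\phi M_N$, which has this dimension.
\end{proof}

\begin{lemma}[Local estimate]\label{lem:local}
There are $\varepsilon_1,d_0,C>0$ such that, for every $\varepsilon_1$-close $M$ and every state $u$,
\begin{equation}\label{eq:local}
d(x)^2\le C\Phi(x)+(\omega*d^2)(x)\qquad\text{whenever }d(x)<d_0 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j$ at $x=0$, with $\varepsilon_1=d_0=1/j$ and $C=j$. Let $\phi_j$ be the fitted crystals, and put $v_j=(u_j-\phi_j)/d_j(0)$. Since $D_j(0)^2\le2d_j(0)^2$, Lemma~\ref{lem:chain} gives $|v_j(z)|\le C(1+|z|)^{13}$. Along a subsequence, $\phi_j\to\phi\in M_N$ and $v_j\to v$ locally uniformly. In $L^2(B_2)$, the field $v$ has norm one and is orthogonal to $T_\phi M_N$ for the real inner product. But $\Phi_j(0)/d_j(0)^2\to0$. By Fatou's lemma, $v$ satisfies the hypothesis of Lemma~\ref{lem:linear}, which is a contradiction.
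\end{proof}

The next lemma assumes no periodicity.

\begin{lemma}[Liouville theorem]\label{lem:liouville}
If a state $u$ satisfies $F_u=0$, then $u\in M_N$.
\end{lemma}

\begin{proof}
We first note that the conclusion holds if $u$ is periodic on a triangular lattice $\Lambda$ of covolume $N$. Indeed, every class of $\Lambda^\circ/\Lambda$ meets $B_r$. Thus \eqref{eq:gamma} and \eqref{eq:gap} give $\gamma=I/N$, that is, $u\in M_N$.

\emph{Step 1: the circle $\Sigma=\{|k|=r\}$ carries mass at least six.}
Let $u^L$ be the periodic approximations \eqref{eq:per}, and write $\sigma_L=\sigma_{u^L}$. The $u^L$ are uniformly bounded and $\av{F_{u^L}^2}\to0$. Hence $\sigma_L(0)\to1$ and $\sum g|\sigma_L|^2\le C$. Along a subsequence, the measures $\sum_{k\ne0}|\sigma_L(k)|^2\delta_k$ converge vaguely in $B_{r_1}$ to a measure $\mu$ on $\Sigma$. Fix $r<r_2<r_1$. For $t\ge N$, \eqref{eq:allt} gives in the limit
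\[
1+\mu(\Sigma)e^{-\pi tr^2/N}+Ce^{-\pi tr_2^2/N}\ge\beta_t\ge1+6e^{-\pi tr^2/N}.
\]
Letting $t\to\infty$, we obtain $\mu(\Sigma)\ge6$.

\emph{Step 2: equality in Bessel's inequality.}
For $\psi\in C_c^\infty(B_{r_1}\setminus\{0\})$ and a state $v$, put $H_\psi^v=T(\psi\sigma_v)$. This operator is $\Pi h_\psi^v\Pi$, where $h_\psi^v$ is the convolution of $|v|^2$ with a Schwartz function. Its norm is at most $C_\psi\|v\|_\infty^2$.

Suppose that $\psi$ is real and that its support has diameter less than $r$. For $H=H_\psi^{u^L}$ write $H^*H=\sum b(k)T_k$. Then $b$ is supported in a fixed compact subset of $B_r$, and $b(0)=\sum\psi^2|\sigma_L|^2$. For large $L$, $\sum|b|^2$ is the normalized trace of $(H^*H)^2$, so it is bounded. By the Cauchy--Schwarz inequality,
\[
\av{|Hu^L|^2}=\sum b\,\overline{\sigma_L}\to\int\psi^2d\mu,\qquad
\av{u^{L\dagger}Hu^L}=\sum\psi|\sigma_L|^2\to\int\psi\,d\mu .
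\]
Give sequences $(v^L)$ the seminorm $\|v\|_*=\limsup\av{|v^L|^2}^{1/2}$, and pass to the associated Banach space. Put $\mathbf u=(u^L)$ and $\mathcal T\psi=(H_\psi^{u^L}u^L)$. A partition of unity shows that $\mathcal T$ extends to a bounded linear map on $L^2(\mu)$.

Every compact subset of an open arc $S\subset\Sigma$ of angle $\pi/3$ has diameter less than $r$. Approximating $1_S$ from inside, we get
\[
0\le\|\mathbf u-\mathcal T1_S\|_*^2=1-\mu(S).
\]
The average of $\mu(S)$ over all such arcs is $\mu(\Sigma)/6\ge1$. Hence $\mathcal T1_S=\mathbf u$ for almost every $S$.

Put $\psi^\sharp(k)=\psi(e^{-i\pi/3}k)$. In the angular variable on $\Sigma$,
\[
\psi-\psi^\sharp=\int_0^{2\pi}\psi'(s)1_{(s,s+\pi/3)}\,ds,\qquad\int_0^{2\pi}\psi'=0 .
\]
So $\mathcal T(\psi-\psi^\sharp)=0$ for every $\psi$. All kernels involved decay rapidly, and we may return from $u^L$ to $u$. Along the subsequence,
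\[
\av{|H^u_{\psi-\psi^\sharp}u|^2}_L\to0,\qquad\av{|h_\psi^u|^2}_L\to\int|\psi|^2g^{-1}d\mu .
\]
Fix $\psi_0=1$ on $\Sigma$. The bounded function $|h^u_{\psi_0}|$ exceeds a positive constant on a fixed proportion of each of these large squares. Apply Chebyshev's inequality and a diagonal argument over a countable dense set of $\psi$. This produces a locally uniform limit $v$ of magnetic translates of $u$ with
\begin{equation}\label{eq:relation}
F_v=0,\qquad h_{\psi_0}^v(0)\ne0,\qquad H_\psi^vv=H_{\psi^\sharp}^vv\quad\text{for all }\psi .
\end{equation}

\emph{Step 3: the limit $v$ lies in $M_N$.}
Let $\psi_1,\psi_2$ be supported in one small disc centered on $\Sigma$. Put $b_j=\psi_j\sigma_v$, $b_j'=\psi_j^\sharp\sigma_v$ and $H_j=T(b_j)$. The $b_j$ are supported in a short arc $S$, and the $b_j'$ in $e^{i\pi/3}S$. Since $\sigma_v=\delta_0$ in $B_r$, \eqref{eq:pair} gives, for $w\in C_c^\infty(B_{r/2})$,
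\[
(H_1v,T(w)H_2v)=(b_1^*\natural w\natural b_2)(0)=\int w(k)\,(b_2\natural b_1^*)(-k)\,dk .
\]
The same identity holds for the $b_j'$, with the same left side by \eqref{eq:relation}. Hence $b_2\natural b_1^*=b_2'\natural b_1'^{\,*}$. This distribution is supported in
\[
(S-S)\cap e^{i\pi/3}(S-S)=\{0\},
\]
because the chords of a short arc are nearly parallel. Thus $H_2H_1^*$ is a polynomial in $R$. Being bounded, it is a scalar.

The same argument on the opposite arc shows that $H_1^*H_1$ is a scalar. So if $b_1\ne0$, then $b_2$ is a multiple of $b_1$. Taking $\psi_2=k_1\psi_1$ and $\psi_2=k_2\psi_1$, we see that $b_1$ is a point mass.

Near $\Sigma$, therefore, $\sigma_v$ is a finite sum $\sum c_G\delta_G$. It is nonzero because $h_{\psi_0}^v(0)\ne0$. Now \eqref{eq:relation} reads $c_GT_Gv=c_{G'}T_{G'}v$, where $G'=e^{i\pi/3}G$. Hence $v$ is an eigenfunction of the translations by the sides of a regular hexagon inscribed in $\Sigma$. These generate a triangular lattice of covolume $N$, and so $v\in M_N$.

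\emph{Step 4: there are no defects.}
Take $M=M_N$, so that $\Phi=0$, and let $Z=\{x:d(x)\ge d_0\}$. If $Z$ is empty, \eqref{eq:local} gives $\sup d^2\le\frac12\sup d^2$, and $u\in M_N$.

Suppose that $Z$ is not empty. The weight $\varpi=\min\{1+\dist(\cdot,Z),L\}^{16}$ satisfies $\varpi(x)\le\varpi(y)(1+|x-y|)^{16}$. By \eqref{eq:local},
\[
\sup\varpi d^2\le\max\big\{\sup d^2,\tfrac12\sup\varpi d^2\big\}.
\]
Letting $L\to\infty$ gives $d\le C(1+\dist(\cdot,Z))^{-8}$.

By Step 3, there are points arbitrarily far from $Z$. Move their nearest points in $Z$ to the origin, rotate, and pass to a limit. We obtain a state, again called $u$, with
\[
F_u=0,\qquad d(0)\ge d_0,\qquad d(x)\le C(1+x_2)^{-8}\quad(x_2\ge0).
\]
By \eqref{eq:two} and \eqref{eq:neighbor}, the crystals $\phi_{x+ij}$ converge as $j\to\infty$ to some $\phi\in M_N$. The limit does not depend on $x$, since the crystals on two vertical lines differ by $O(j^2j^{-8})$ on a fixed disc. Summing along the vertical line through $x$ gives
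\[
|u-\phi|(x)\le C(1+x_2)^{-5}\qquad(x_2\ge0).
\]

Apply to $|u|^2-|\phi|^2$ a multiplier in $C_c^\infty(B_{r_1})$ that equals one near $\overline{B_r}$, and call the result $h$. By \eqref{eq:gap}, $\Delta h+\lambda^2h=0$ with $\lambda=2\pi r$. Moreover $h$ is bounded, and $|h|+|\nabla h|=O(x_2^{-5})$ as $x_2\to\infty$, uniformly in $x_1$.

The partial Fourier transform $\widetilde h(\xi,x_2)$, in angular frequency, is supported in $|\xi|\le\lambda$. With $\Omega^2=\lambda^2-\xi^2$,
\[
\widetilde h(\xi,x_2)=\cos(s\Omega)\,\widetilde h(\xi,x_2+s)-\frac{\sin(s\Omega)}\Omega\,\partial_2\widetilde h(\xi,x_2+s).
\]
For $s\ge1$, cut off both multipliers smoothly within $|\xi|\le\lambda+s^{-2}$. Their $H^1$ norms are then $O(s^3)$, and so are the $L^1$ norms of their kernels. Thus $|h(x)|\le Cs^3s^{-5}$ for large $s$, and $h=0$.

It follows that $\sigma_u=\sigma_\phi$ near $\overline{B_r}$. Let $G$ be a minimal period of $\phi$, with $\zeta_GT_G\phi=\phi$. Put $X=T(w)(1-\zeta_GT_G)$, where $w$ is smooth and supported close to zero. By \eqref{eq:pair},
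\[
\|Xu\|_2^2=(u,X^*Xu)=(\phi,X^*X\phi)=0 .
\]
Letting $w\to\delta_0$ gives $\zeta_GT_Gu=u$. Hence $u\in M_N$, contradicting $d(0)\ge d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
After decreasing $\varepsilon_1$, the conditions $|u|\le K$ and $d(x)\ge d_0$ imply $\Phi(x)\ge c$. Otherwise a limit of translates would satisfy $F_u=0$ and $u\notin M_N$, contrary to Lemma~\ref{lem:liouville}. Since $d$ is bounded, \eqref{eq:local} now holds at every point, with a larger $C$. Average it and use $\int\omega\le\frac12$. For $M=M_N$ we have $\av\Phi=\av{F_u^2}$, and \eqref{eq:sos} gives \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Put $E=(1-\alpha)\beta_1+\alpha N\beta_N$ and $v=u/\sqrt N$. Then
\begin{multline*}
U_\alpha(u)-\frac{2E}N|u|^2+E\\
=\frac{1-\alpha}N\sum_i\big(|u_i|^4-2\beta_1|u_i|^2+\beta_1\big)+\alpha N\big(|v|^4-2\beta_N|v|^2+\beta_N\big).
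\end{multline*}
Apply \eqref{eq:coercive} to each bracket, and then Lemma~\ref{lem:red}. For $0<\alpha<1$ we use that a state locally close to both compact sets $\sqrt NM_N$ and $(M_1)^N$ is locally close to their intersection.

It remains to see that this intersection is not empty. If $N=m^2+mn+n^2$, the lattice $\Lambda_1$ of $\phi\in M_1$ has the triangular sublattice $\Lambda=(m+ne^{i\pi/3})\Lambda_1$ of index $N$. The $N$ states $T_h\phi$, $h\in\Lambda^\circ/\Lambda_1$, lie in one theta space of $\Lambda$. They have distinct multipliers on $\Lambda_1$, so they are orthonormal.
\end{proof}

\section{Comparison with $\cC(e^{i\pi/3};\frac13,\frac13)$}\label{sec:tri}

In this section, we treat weak coupling. Write $\mathcal H=\cC(e^{i\pi/3};1/3,1/3)$ and $J_0=J(e^{i\pi/3};1/3,1/3)=0.920\ldots$

\begin{theorem}\label{thm:tri}
For all sufficiently small $\alpha>0$, $\Minima_{\av{|u|^2}=2}\av{U_\alpha}=\mathcal H$.
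\end{theorem}

By Theorem~\ref{thm:coercive}, each component is close to a triangular lattice at most points, but the two lattices may have any relative position. We first show that the coupling selects both the twist and the displacement.

\begin{lemma}[Locking of two triangular lattices]\label{lem:lock}
If $\eta$ is small enough, there is $c>0$ with the following property. For all $\phi,\psi\in M_1$ there is $\psi^*$ with $(\phi,\psi^*)\in\mathcal H$ and
\[
\int\chi|\phi|^2|\psi|^2\ge J_0+c\|\psi-\psi^*\|_{L^2(B_1)}^2 .
\]
\end{lemma}

\begin{proof}
Write $|\phi|^2=\sum_{G\in\Lambda}c_Ge_G$, where $|c_G|^2=g(G)$. Up to a phase, $\psi(y)=(T_h\phi)(e^{-i\vartheta}y)$, with $|\vartheta|\le\pi/6$ and $h$ in a bounded cell. Expanding both densities gives a sum over $G,G'\in\Lambda$. Its terms have modulus at most $|c_Gc_{G'}|$, and vanish unless $|G-e^{i\vartheta}G'|<\eta$.

The terms with $G=G'$ add up to
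\[
I=\int\chi(y)\,\mathcal J\big(h+(1-e^{-i\vartheta})y\big)\,dy,\qquad\mathcal J=\sum_Gg(G)e_G .
\]
The function $\mathcal J$ attains its minimum $J_0$ exactly on the set $Z$ of deep holes of $\Lambda$, with positive Hessian there; see \cite{Bae} and \cite[Section 4]{LW2}. Hence $\mathcal J\ge J_0+c\dist(\cdot,Z)^2$. For $h,\lambda\in\C$ and small $s>0$, the set of $y\in B_1$ with $\dist(h+\lambda y,Z)<s\min\{|\lambda|,1\}$ has area $O(s^2)$. Therefore
\[
\int\chi_1(y)\dist(h+\lambda y,Z)^2dy\ge c\min\{|\lambda|,1\}^2,
\]
and $I-J_0\ge c\vartheta^2$ uniformly in $\eta\le1$. For fixed $\eta$, the triangle inequality then gives $I-J_0\ge c_\eta(\vartheta^2+\dist(h,Z)^2)$.

A nonzero term with $G\ne G'$ requires $|\vartheta||G'|>\ell/2$. These terms total $O(\vartheta^4)$, uniformly in $\eta$. So there is $\vartheta_0>0$, independent of $\eta$, such that their total is at most $\frac12(I-J_0)$ in modulus for $|\vartheta|\le\vartheta_0$. In this range we obtain $\psi^*$ by undoing the rotation and moving $h$ to the nearest point of $Z$.

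For $|\vartheta|\ge\vartheta_0$, take $\eta<2\ell\sin(\vartheta_0/2)$. Apart from $G=G'=0$, only terms with $|G|,|G'|>\ell$ remain, and each $G$ or $G'$ occurs at most once. By the Cauchy--Schwarz inequality, the integral is at least
\[
1-\sum_{|G|>\ell}g(G)>0.99>J_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Fix $\eta$ as in Lemma~\ref{lem:lock}, and put
\[
U=\sum_{i=1}^2\big(|u_i|^4-2\beta_1|u_i|^2+\beta_1\big)+2\alpha P,\qquad P=(|u_1|^2-J_0)(|u_2|^2-J_0)+J_0-J_0^2 .
\]
Then $U-2U_\alpha$ is an affine function of $|u|^2$, and $\av U=0$ on $\mathcal H$. It suffices to verify the hypotheses of Lemma~\ref{lem:red}, whose constant $K$ is independent of $\alpha\in[0,1]$.

Let $u$ be periodic with $|u|\le K$. Fit $\phi_x,\psi_x\in M_1$ to $u_1,u_2$. Let $d$ and $D$ now denote the sums of the corresponding quantities for the two components. Let $(\phi_x,\psi_x^*)$ and $(\phi_x^*,\psi_x)$ be pairs in $\mathcal H$ given by Lemma~\ref{lem:lock} at the point $x$, chosen measurably and compatibly with the periods. Put
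\[
t(x)=\|\psi_x-\psi_x^*\|_{L^2(B(x,1))}+\|\phi_x-\phi_x^*\|_{L^2(B(x,1))}.
\]
Expand $P$ around $(\phi_x,\psi_x)$, and replace the other crystal by its starred version in each linear term. Lemmas~\ref{lem:chain} and~\ref{lem:lock} and \eqref{eq:two} give
\begin{equation}\label{eq:P}
(\chi*P)(x)\ge ct(x)^2+L_1(x)+L_2(x)-CD(x)^2-Ct(x)D(x).
\end{equation}
Here
\[
L_1(x)=2\Re\int\chi(y-x)(|\psi_x^*|^2-J_0)\,\overline{\phi_x}\,(u_1-\phi_x)\,dy,
\]
and $L_2$ is defined symmetrically.

By Lemma~\ref{lem:m}, $L_1(x)=[m_x(\cdot-x),u_1-\phi_x]_{\phi_x}$. The function $m_x$ is the value at $(\phi_x,\psi_x^*)$ of a smooth function $m$ on the compact manifold $\mathcal H$, and $m$ is constant along magnetic translations. Thus the bounds in Lemma~\ref{lem:cancel} hold with $\nu=C$ and $b=d+t$.

We check the moment conditions at $(\phi,\psi)\in\mathcal H$. The functional $[m,\cdot]_\phi$ is the derivative at $\phi$ of $v\mapsto\int\chi(|\psi|^2-J_0)|v|^2$. This function is zero on $\C\phi$, and is nonnegative on $M_1$ by Lemma~\ref{lem:lock}. So $[m,\cdot]_\phi$ vanishes on $\C\phi$ and on $T_\phi M_1$. By \eqref{eq:moments},
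\[
\int m=0,\qquad\int|y|^2\Im m=0 .
\]
After a translation, both $\phi$ and $\psi$ are preserved up to phases by the rotation through $2\pi/3$. Hence $m$ has this symmetry, and all moments of $\Im m$ vanish up to order two. The moments of $\Im\mathcal Im$ therefore vanish up to order one. The vector $\int|y|^2\Im\mathcal Im$ is fixed by the same rotation, so it also vanishes. By \eqref{eq:moments}, every translate of $\mathcal Im$ annihilates $T_\phi M_1$.

Lemma~\ref{lem:cancel} thus applies to $L_1$, and likewise to $L_2$. From \eqref{eq:P} and Young's inequality we get $\av P\ge c\av{t^2}-C\av{d^2}$. Together with \eqref{eq:coercive}, this yields
\[
\av U\ge(c-C\alpha)\av{d^2}+c\alpha\av{t^2},
\]
where $c,C$ do not depend on $\alpha$ or on the period cell. Since $\Delta_u\le d+t$, Lemma~\ref{lem:red} completes the proof.
\end{proof}

\section{Comparison with $\cC(iy;1/2,1/2)$}\label{sec:rect}

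In this section, we prove Theorem~\ref{thm:general} and use it to treat the rectangular phase. Throughout, $N=2$.

\begin{theorem}\label{thm:rect}
For all $\alpha<1$ sufficiently close to one,
\[
\Minima_{\av{|u|^2}=2}\av{U_\alpha}=\cC(iy_\alpha;1/2,1/2).
\]
\end{theorem}

The perturbation strains the crystal, so we first deform $M_2$. The function
\[
W_V(\phi)=\av{U_V(\phi)}=\int\chi\,U_V(\phi)
\]
is smooth on $\cO$. We relax the lattice shape and the Gram matrix, but leave the $U(2)$ orientation free.

\begin{lemma}[The relaxed crystals]\label{lem:relax}
For small $\varepsilon$ there is an $O(\varepsilon)$-close manifold $M_V$ such that, with $W_*=\min_{M_V}W_V$,
\begin{equation}\label{eq:glaeser}
|dW_V(\phi)|^2\le C\varepsilon\,(W_V(\phi)-W_*)\qquad(\phi\in M_V).
\end{equation}
Here $dW_V$ is the full differential on $\widehat M_2$.
\end{lemma}

\begin{proof}
Let $\mathcal N_\phi$ be the six-dimensional space of vectors \eqref{eq:tangent} with $c$ Hermitian and $p$ a harmonic quadratic form. For $\phi\in M_2$ it is a complement of $T_\phi M_2$. By \eqref{eq:sos}, $W_0(\phi)+\beta_2\ge\int\chi F_\phi^2$ on $\cO$, and both sides vanish on $M_2$. By Lemma~\ref{lem:linear}, the Hessian of $W_0$ at $\phi\in M_2$ is positive definite on $\mathcal N_\phi$.

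After shrinking $\cO$, the implicit function theorem shows that
\[
M_V=\{\phi\in\cO:dW_V(\phi)=0\text{ on }\mathcal N_\phi\}
\]
is a graph over $M_2$ depending smoothly on $V$. Conjugation by $T_k$ changes $p(R)$ by an affine function of $R$, and $dW_V$ vanishes along translations and phases. Hence $M_V$ is invariant.

On $M_V$, the function $W_V-W_*$ is nonnegative. Its second derivatives are $O(\varepsilon)$, because it is constant when $V=0$. Taylor's formula along the geodesic of steepest descent gives \eqref{eq:glaeser} for the differential along $M_V$. The full differential is comparable to it, since it vanishes on the uniformly transverse space $\mathcal N_\phi$.
\end{proof}

\begin{lemma}[Parity]\label{lem:parity}
Every $\phi\in\widehat M_2$ has a magnetic translate $\phi'$ with $\phi'(-x)=\pm\phi'(x)$.
\end{lemma}

\begin{proof}
Since the covolume is even, $G\mapsto\zeta_G$ is a character of $\Lambda$. After a translation it is trivial. The reflection $x\mapsto-x$ then preserves the theta space. For $k\in\Lambda^\circ=\Lambda/2$, it conjugates $T_k$ to $T_{-k}=T_kT_{-2k}$, which equals $T_k$ on that space. So it commutes with every operator on the theta space, and is a scalar.
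\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The constant $K$ in Lemma~\ref{lem:red} is uniform for small $\varepsilon$. Let $u$ be periodic with $|u|\le K$, and fit $\phi_x\in M_V$ to it.

\emph{Step 1: a local form of the energy.}
Let $\xi_*$ be a dilate of a fixed radial cutoff, equal to one on $B_\varrho$ and zero outside $B_{2\varrho}$, where $\varrho>r_1$. Put $Q_*=(1-\xi_*^2)Q$ and $\widetilde Q_*=(1-\xi_*^2)\widehat f$. Both tend to zero in the Schwartz space as $\varrho\to\infty$. Define
\[
\mathbf F_u=\Big(F_u,\ \int\xi_1\xi_*q\,\mathring\sigma_ue_k\,dk,\ \int\xi_*\tilde q\,\mathring A_ue_k\,dk\Big)
\]
and
\begin{multline*}
S_u=V(u)+\Re\iint\Big[Q_*\big(\tfrac{k+l}2\big)\mathring\sigma_u(k)\overline{\mathring\sigma_u(l)}\\
+\widetilde Q_*\big(\tfrac{k+l}2\big)\tr\big(\mathring A_u(k)\mathring A_u(l)^\dagger\big)\Big]g(k-l)e_{k-l}\,dk\,dl .
\end{multline*}
By \eqref{eq:sos}, the density $P_u=|\mathbf F_u|^2+S_u-\beta_2$ has the same mean as $U_V(u)$, for every periodic state.

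We have $P_u(y)=P_{T_{-y}u}(0)$, and $P_u(0)$ is invariant under phases and under $u(x)\mapsto u(-x)$. All kernels are Schwartz functions. Hence $\mathbf F_u(0)$ and $S_u(0)$ are continuous polynomials in $u$, of degrees two and four, for each norm $\sup_z(1+|z|)^{-j}|u(z)|$.

Below, $\nu$ denotes a quantity of the form $o(1)+C_\varrho\varepsilon$, where $o(1)\to0$ as $\varrho\to\infty$. The constants $c,C$ do not depend on $\varrho$ or $\varepsilon$. For each fixed $j$, the polynomial $S$ has norm at most $\nu$. Also $\mathbf F_\phi=0$ on $M_2$, by the equality cases in Theorem B. Since $M_V$ is invariant and $O(\varepsilon)$-close, $\sup|\mathbf F_\phi|\le C_\varrho\varepsilon$ on $M_V$.

\emph{Step 2: expansion around the fitted crystals.}
We have the identity
\[
P_u-P_\phi=|\mathbf F_u-\mathbf F_\phi|^2+2\Re\mathbf F_\phi^\dagger(\mathbf F_u-\mathbf F_\phi)+S_u-S_\phi .
\]
Take $\phi=\phi_x$ and integrate against $\chi(\cdot-x)$. The term $P_\phi$ gives exactly $W_V(\phi_x)$, and the square gives at least $\Phi(x)$. In the remaining terms, the part of order at least two in $u-\phi_x$ is bounded by $\nu D(x)^2$. Here we estimate two factors by Lemma~\ref{lem:chain} and the others in $L^\infty$. Lemma~\ref{lem:m} applies to the linear part, and we obtain
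\begin{equation}\label{eq:expand}
(\chi*P_u)(x)\ge W_V(\phi_x)+\Phi(x)+[m_{\phi_x}(\cdot-x),u-\phi_x]_{\phi_x}-\nu D(x)^2 .
\end{equation}

The function $m_\phi$ represents the derivative of $\int\chi P_u$ at $u=\phi$. By its formula, it is smooth in $\phi\in\cO$ and constant along magnetic translations. The contribution of $|\mathbf F|^2$ to $m_\phi$ vanishes on $M_2$, so its $C^1$ norm on $M_V$ is at most $C_\varrho\varepsilon$. The contribution of $S$ has $C^1$ norm at most $\nu$. Thus $\phi\mapsto m_\phi$ has $C^1$ norm at most $\nu$ on $M_V$.

\emph{Step 3: the linear term.}
By Lemmas~\ref{lem:m} and~\ref{lem:parity}, $m_\phi$ is an even function. Differentiating the identity $\int\chi P_\phi=W_V(\phi)$ gives $[m_\phi,\cdot]_\phi=dW_V(\phi)$ on $T_\phi\widehat M_2$. By \eqref{eq:moments}, the moments
\[
\int m_\phi,\qquad\int y_iy_j\Im\tr m_\phi
\]
are bounded by $C|dW_V(\phi)|$. Remove them by subtracting a combination of fixed even functions with spectrum in $B_\eta$, with coefficients linear in these moments. The result $m_\phi^\circ$ has $C^1$ norm at most $C\nu$ on $M_V$. By \eqref{eq:glaeser},
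\[
\|m_\phi-m_\phi^\circ\|^2\le C\varepsilon\,(W_V(\phi)-W_*).
\]

By evenness, the moments of $m_\phi^\circ$ vanish up to order one, and those of $\Im\tr m_\phi^\circ$ up to order three. Hence $\int\mathcal Im_\phi^\circ=0$, and the moments of $\Im\tr\mathcal Im_\phi^\circ$ vanish up to order two. By \eqref{eq:moments}, every translate of $\mathcal Im_\phi^\circ$ annihilates $T_\phi\widehat M_2$, and in particular $T_\phi M_V$. Lemma~\ref{lem:cancel} applies with $b=d$, by \eqref{eq:neighbor}. Estimating the difference $m_\phi-m_\phi^\circ$ with Lemma~\ref{lem:chain} and Young's inequality, we find
\[
\big|\av{[m_{\phi_x}(\cdot-x),u-\phi_x]_{\phi_x}}\big|\le\tfrac12\av{W_V(\phi_x)-W_*}+C(\nu+\varepsilon)\av{d^2}.
\]

Now average \eqref{eq:expand} and use Theorem~\ref{thm:coercive}:
\[
\av{U_V(u)}\ge W_*+\tfrac12\av{W_V(\phi_x)-W_*}+(c-C\nu-C\varepsilon)\av{d^2}.
\]
Choose $\varrho$ large, and then $\varepsilon_0$ small, so that the last coefficient is positive. Let $\cC_V=\{\phi\in M_V:W_V(\phi)=W_*\}$. By compactness and invariance of $M_V$, the bounded function $\Delta_u(x)$ is small wherever $d(x)$ and $W_V(\phi_x)-W_*$ are small. Lemma~\ref{lem:red} gives the theorem.
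\end{proof}

It remains to solve a finite-dimensional problem. The states of flux two include pairs outside the Mueller--Ho ansatz, and the next lemma excludes them.

\begin{lemma}[States of flux two]\label{lem:flux}
Let $\alpha_c<\alpha<1$. Among periodic states of flux two with $\av{|u|^2}=2$, the minimizers of $\av{U_\alpha}$ are exactly the elements of $\cC(iy_\alpha;1/2,1/2)$.
\end{lemma}

\begin{proof}
Let $\Theta_0,\dots,\Theta_3$ be the sums of $g$ over the four classes of $\Lambda^\circ/\Lambda$, with $\Theta_0$ belonging to $\Lambda$. Up to phases, the translations in the three nonzero classes act on the theta space as the Pauli matrices. Let $b_i\in\mathbb R^3$ be the vector of their expectations in $u_i$, so that $|b_i|=\av{|u_i|^2}$. Put
\[
p=\tfrac12(b_1+b_2),\qquad p'=\tfrac12(b_1-b_2),\qquad s=\tfrac12(|b_1|-|b_2|).
\]
Then $|p|^2+|p'|^2=1+s^2$, and \eqref{eq:form} gives
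\begin{align*}
\av{U_\alpha}&=(1+\alpha)\Theta_0+(1-\alpha)\Theta_0s^2+\sum_{j=1}^3\Theta_j\big((1+\alpha)p_j^2+(1-\alpha)p_j'^{\,2}\big)\\
&\ge(1+\alpha)\Theta_0+(1-\alpha)\min_{j\ge1}\Theta_j .
\end{align*}
Equality requires that $s=0$, that $p=0$, and that $p'$ be supported on the minimizing indices.

The union $\Lambda_j$ of $\Lambda$ and the $j$th class is a lattice of covolume one. Choose a basis of it with both vectors outside $\Lambda$. Then $(1+\alpha)\Theta_0+(1-\alpha)\Theta_j=E_\alpha(\tau;1/2,1/2)$ for the corresponding $\tau$. By Theorem A, this is at least $E_\alpha(iy_\alpha;1/2,1/2)$. Equality means that $\Lambda_j$ is rectangular with aspect ratio $y=y_\alpha$, and that $\Lambda$ is generated by the two diagonals of the rectangle.

We have $y<\sqrt3$. Indeed, the centered identity \cite{LW1,LW2} reads
\[
E_\alpha(iy;1/2,1/2)=(1-\alpha)\theta(1;iy)+2\alpha\,\theta\big(2;\tfrac{1+iy}2\big).
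\]
At $y=\sqrt3$ the second term is stationary, while $\theta(1;iy)=\sqrt y\,(\sum_ne^{-\pi yn^2})^2$ has positive derivative.

Each of the other two lattices $\Lambda_{j'}$ contains a half-diagonal, of squared length $(y+1/y)/4<1/y$. So neither is congruent to $\Lambda_j$, and the minimizing index is unique. Therefore $u_1,u_2$ are the two normalized eigenvectors of the $j$th Pauli matrix. They have flux one on $\Lambda_j$, and their multipliers differ by a sign on both sides of the rectangle. Thus $u\in\cC(iy_\alpha;1/2,1/2)$. Conversely, every element of this set has flux two and attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Take $V=-2(1-\alpha)|u_1|^2|u_2|^2$, so that $U_V=2U_\alpha-2\beta_2|u|^2$. If $\av{|u|^2}=2$ and $\av{U_\alpha(u)}=E$, then $\av{U_V(su)}=2Es^4-4\beta_2s^2$. Its minimum over $s$ is $-2\beta_2^2/E$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:flux},
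\[
\cC_V=s_*\,\cC(iy_\alpha;1/2,1/2),\qquad s_*^2=\beta_2/E_\alpha(iy_\alpha;1/2,1/2).
\]
Now apply Theorem~\ref{thm:general} to $s_*u$, for any state $u$ with $\av{|u|^2}_L\to2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:tri} and~\ref{thm:rect} give the first two cases. The diagonals of a rectangle of aspect ratio $\sqrt3$ generate a triangular lattice, and the two components of an element of $\cC(i\sqrt3;1/2,1/2)$ are orthonormal. Hence $\sqrt2M_2=U(2)\cdot\cC(i\sqrt3;1/2,1/2)$, and Theorem~\ref{thm:N} gives the case $\alpha=1$.
\end{proof}

\appendix
\section{Periodic approximation and a uniform bound}\label{app}

For a state $u$ and an even integer $L$, put $\mathcal Q_L=[-L/2,L/2)^2$ and
\begin{equation}\label{eq:per}
u^L=\Pi\sum_{G\in L\Z^2}T_G(1_{\mathcal Q_L}u).
\end{equation}
This is a periodic state. The Gaussian bound for the kernel of $\Pi$ gives
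\[
|u^L|\le2\|u\|_\infty,\qquad|u^L-u|(x)\le C\|u\|_\infty e^{-\dist(x,\partial\mathcal Q_L)^2}\quad(x\in\mathcal Q_L).
\]

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Let $u$ be any state. Rounding $L$ to an even integer changes all averages by $O(1/L)$. Put $s=(1+2\|u\|_\infty)^{-1}$. Let $v=v^L$ minimize $\av{U(v)+s|v-u^L|^2}$ in the finite-dimensional space of states with the periods and multipliers of $u^L$. The Euler--Lagrange equation is $\Pi Y=0$, where $Y=\partial_{\bar v}U(v)+s(v-u^L)$. Since $s|u^L|\le1$,
\[
|Y|\le C(1+|v|^3),\qquad\Re v^\dagger Y\ge c|v|^4-C,
\]
with constants depending only on $N$ and $C_0$.

Fix $x$, and put $\varpi(z)=e^{-\lambda|z-x|}$ with $0<\lambda\le1$. Then $(\Pi(\varpi v),Y)=0$. Since $\Pi v=v$,
\[
|\Pi(\varpi v)-\varpi v|\le\lambda\varpi\,(h*|v|),\qquad h(y)=|y|e^{|y|-\pi|y|^2/2}.
\]
The inequalities of Young and Jensen yield
\[
c\int\varpi|v|^4\le C\int\varpi+C\lambda\int\varpi|v|^4 .
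\]
Fix $\lambda$ so small that the last term is absorbed. The mean value inequality then gives $|v(x)|\le K(N,C_0)$.

By minimality and the hypothesis of the lemma,
\[
\av{U(u)}_L+O(1/L)=\av{U(u^L)}\ge\av{U(v^L)}+s\av{|v^L-u^L|^2}\ge U_* .
\]
If $\av{U(u)}_L\to U_*$, then $\av{|v^L-u^L|^2}\to0$ and $\av{\Delta_{v^L}^2}\to0$. Finally, $\Delta_u(x)\le\Delta_{v^L}(x)+\|u-v^L\|_{L^2(B(x,1))}$, so $\av{\Delta_u^2}_L\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABN} A. Aftalion, X. Blanc and F. Nier, Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates, \emph{J. Funct. Anal.} 241 (2006), 661--702.
\bibitem{Bae} A. Baernstein II, A minimum problem for heat kernels of flat tori, \emph{Contemp. Math.} 201 (1997), 227--243.
\bibitem{Bar} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, Part II, \emph{Comm. Pure Appl. Math.} 20 (1967), 1--101.
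\bibitem{Ch} Q. Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.
\bibitem{CN} M. Cipriani and M. Nitta, Vortex lattices in three-component Bose--Einstein condensates under rotation: simulating colorful vortex lattices in a color superconductor, \emph{Phys. Rev. A} 88 (2013), 013634.
\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.
\bibitem{DS} G. Di Fratta and V. V. Slastikov, The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates, arXiv:2611.17543.
\bibitem{FP} M. Faulhuber and P. Petersen, Uniqueness of the hexagonal lattice's universal optimality, arXiv:2611.06278.
\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{FT} G. Friesecke and F. Theil, Validity and failure of the Cauchy--Born hypothesis in a two-dimensional mass-spring lattice, \emph{J. Nonlinear Sci.} 12 (2002), 445--478.
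\bibitem{GST} P. Germain, V. Schwinte and L. Thomann, On the stability of the Abrikosov lattice in the lowest Landau level, \emph{J. \'Ec. polytech. Math.} 12 (2025), 585--640.
\bibitem{KO} M. Ke\c{c}eli and M. \"O. Oktel, Tkachenko modes and structural phase transitions of the vortex lattice of a two-component Bose--Einstein condensate, \emph{Phys. Rev. A} 73 (2006), 023611.
\bibitem{KDM} D. L. Kovrizhin, B. Dou\c{c}ot and R. Moessner, Multicomponent skyrmion lattices and their excitations, \emph{Phys. Rev. Lett.} 110 (2013), 186802.
\bibitem{LW1} S. Luo and J. Wei, On minima of sum of theta functions and application to Mueller--Ho conjecture, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 139--199.
\bibitem{LW2} S. Luo and J. Wei, A complete proof of Mueller--Ho conjecture, arXiv:2610.12203.
\bibitem{Mon} H. L. Montgomery, Minimal theta functions, \emph{Glasgow Math. J.} 30 (1988), 75--85.
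\bibitem{MH} E. J. Mueller and T.-L. Ho, Two-component Bose--Einstein condensates with a large number of vortices, \emph{Phys. Rev. Lett.} 88 (2002), 180403.
\bibitem{Nier} F. Nier, Bose--Einstein condensates in the lowest Landau level: Hamiltonian dynamics, \emph{Rev. Math. Phys.} 19 (2007), 101--130.
\bibitem{OA} OpenAI, Universal optimality of the triangular lattice, preprint, September 2026, github.com/openai/math.
\bibitem{Th} F. Theil, A proof of crystallization in two dimensions, \emph{Comm. Math. Phys.} 262 (2006), 209--236.
\end{thebibliography}

\end{document}
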